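# Nonlinear stability of a falling drop in a Navier–Stokes fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous drop with surface tension that falls or rises under gravity in an unbounded viscous liquid. We prove that at small Reynolds number the two-phase Navier–Stokes equations have a steadily translating solution, and that it is asymptotically stable under small three-dimensional perturbations. The Bond number, viscosity ratio and density ratio are arbitrary. For weak buoyancy we also prove that a nearly spherical drop released from rest attains its terminal velocity.

## 1. Introduction

### 1.1 The problem

Let the drop have volume $4\pi R^3/3$ and surface tension $\sigma>0$. We measure lengths by $R$ and velocities by $\sigma/\mu_{\rm out}$. The relative density and viscosity $(\rho,\mu)$ equal $(\varrho,\nu)$ in the drop and $(1,1)$ outside. In coordinates that follow the drop with velocity $c(t)$, the laboratory velocity $v$ satisfies

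$$
\begin{aligned}
&\varepsilon\rho\big(\partial_tv+(v-c)\cdot\nabla v\big)=\operatorname{div}T,\qquad \operatorname{div}v=0 &&\text{in }\mathbb R^3\setminus\Gamma(t),\\
&[v]=0,\qquad [T]n=-(\kappa+\beta x_3)n,\qquad V_n=(v-c)\cdot n&&\text{on }\Gamma(t),
\end{aligned}\tag{1.1}
$$

and $v\to0$ at infinity. Here $T=2\mu Dv-pI$, and $Dv$ is the symmetric gradient. Brackets mean inner value minus outer value, $n$ is the outer normal, and $\kappa$ is the sum of the principal curvatures. The Laplace, Bond and Archimedes numbers are

$$
\varepsilon=\frac{\rho_{\rm out}\sigma R}{\mu_{\rm out}^2},\qquad \beta=\frac{(\rho_{\rm in}-\rho_{\rm out})gR^2}{\sigma},\qquad \mathrm{Ar}=\varepsilon|\beta|.
$$

For $\varepsilon=0$, Hadamard and Rybczyński [11] found that the unit sphere translates with velocity $\bar ce_3$, where

$$
\bar c=-\frac{2\beta}{3(2+\vartheta)},\qquad \vartheta=\frac{\nu}{1+\nu}.
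$$

Thus $\mathrm{Ar}$ is comparable to the Reynolds number $\varepsilon|\bar c|$.

### 1.2 Previous results

**Steady fall with inertia.** The study was begun by Bemelmans [5]. Solonnikov [16] and Eiter, Kyed and Shibata [7] treat existence in an unbounded liquid when the densities are sufficiently close, that is, for fixed $\varepsilon$ and small $\beta$. The authors of [7] name a stability analysis as a further goal. To my knowledge, neither stability nor global existence near these solutions has been proved for any $\varepsilon>0$ and $\beta\ne0$.

**Drops at rest.** Stability of a spherical drop at rest in a bounded container was proved by Köhne, Prüss and Wilke [14]. See also Denisova [6].

**Stokes flow.** For $\varepsilon=0$, Kojima, Hinch and Acrivos [15] found linear modal stability under axisymmetric perturbations for every positive surface tension. Computations [9, 13] show that finite perturbations destabilize the drop at large Bond number.

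**Other models.** Nonlinear stability of translating bubbles is known under Darcy's law. See Ye and Tanveer [18] in two dimensions, and Gancedo, García-Juárez, Haziot, Patel and Strain [10] in three dimensions with equal viscosities. Hishida [12] treats a rigid ball in a Navier–Stokes fluid.

### 1.3 New results

Write $x=r\omega$ with $\omega\in S=\mathbb S^2$. Let $P_l$ be the projection onto spherical harmonics of degree $l$. Put $P=\sum_{l\ge2}P_l$ and $\mathsf H^s=PH^s(S)$, and let $|\cdot|_s$ be the norm of $H^s(S)$.

As in [10], we write the interface as $r=r_h:=(1+3h)^{1/3}$. The volume constraint is $P_0h=0$. We place the origin at the geometric median of the drop $\Omega$. This means $\int_\Omega x/|x|\,dx=0$, which is $P_1h=0$.

Fix $\chi_0\in C_c^\infty(-\frac12,\frac12)$ with $\chi_0(0)=1$, and let $\mathcal S=\{\frac12<r<\frac32\}$. The extension

$$
\mathcal Eg=\sum_l\chi_0\big((l+1)(r-1)\big)(P_lg)\,\omega
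$$

is bounded from $H^{j-1/2}(S)$ to $H_0^j(\mathcal S)$ for integers $j\ge1$. Set

$$
\Phi=\mathrm{id}+\mathcal E(r_h-1),\qquad J=\det\nabla\Phi,\qquad M=J^{-1}\nabla\Phi,\qquad v\circ\Phi=Mu.
$$

Thus $u$ is the Piola pullback of $v$, as in Beale [4]. It is solenoidal, and $u=v$ outside $\mathcal S$. We describe solutions by $(u,h)$. The solution class is given in §2.3.

Let $\mathbb D$ be the space of solenoidal fields with finite norm

$$
\|u\|_{\mathbb D}=\|u\|_{\dot H^{1/4}(\mathbb R^3)}+\|\nabla u\|_{L^2(\mathbb R^3)}+\|\nabla u\|_{H^2(\mathbb R^3\setminus S)}.
$$

Data $(u_0,h_0)\in\mathbb D\times\mathsf H^{7/2}$ are *compatible* if the tangential stress is continuous across the interface.

Fix any $\Lambda\ge1$, and assume throughout that

$$
\nu,\varrho\in[\Lambda^{-1},\Lambda],\qquad 0\le\varepsilon\le\Lambda,\qquad|\beta|\le\Lambda.
$$

**Theorem 1 (steady fall).** There are $\delta,C>0$, depending only on $\Lambda$, with the following property. If $0<\mathrm{Ar}\le\delta$, then (1.1) has an axisymmetric steady solution $(U,h_*)\in\mathbb D\times C^\infty(S)$ with velocity $c_*e_3$, and

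$$
|c_*-\bar c|+|h_*|_{5/2}\le C|\beta|\,\mathrm{Ar}^{1/4}.
$$

**Theorem 2 (asymptotic stability).** Let $0<\mathrm{Ar}\le\delta$. There are $\eta_0,C'>0$, depending on the parameters, such that all compatible data with

$$
\eta:=\|u_0-U\|_{\mathbb D}+|h_0-h_*|_{7/2}\le\eta_0
$$

generate a unique global solution. The quantity

$$
\|\nabla(u(t)-U)\|_{L^2}+|h(t)-h_*|_{5/2}+|c(t)-c_*e_3|\tag{1.2}
$$

is at most $C'\eta$ for all $t\ge0$, and it tends to zero as $t\to\infty$.

**Theorem 3 (release from rest).** For $\varepsilon>0$ there is $\eta_1=\eta_1(\Lambda,\varepsilon)>0$ with the following property. If $0<|\beta|\le\eta_1$, all compatible data with $\|u_0\|_{\mathbb D}+|h_0|_{7/2}\le\eta_1$ generate a unique global solution, and (1.2) tends to zero. This includes $u_0=0$.

**Theorem 4 (Stokes flow).** Let $\varepsilon=0$, and put

$$
\gamma_l=\frac{(l-1)l(l+1)(l+2)(2l+1)}{(1+\nu)(2l^2+4l+3\vartheta)(2l^2+1-3\vartheta)},\qquad \gamma_*=\min_{l\ge2}\gamma_l>0.
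$$

Let $0<\gamma<\gamma_*$. For every $\beta$, each sufficiently small $h_0\in\mathsf H^{7/2}$ generates a unique global solution, and

$$
|h(t)|_{5/2}+|c(t)-\bar ce_3|\le C'e^{-\gamma t}|h_0|_{7/2}.
$$

Theorem 1 removes the smallness of the Bond number from the existence theory. Theorem 2 answers the stability question at small Reynolds number, a regime that contains that of [7, 16]. The threshold $\delta$ is not explicit, and no decay rate is claimed when $\varepsilon>0$.

### 1.4 Method

We follow the strategy of Wu and Cui [17] for a Stokes tumor model. They fix the domain, eliminate the bulk unknowns, compute the linearized boundary operator on spherical harmonics, and deduce nonlinear stability modulo translations. Three new difficulties arise here.

1. Gravity couples neighbouring harmonics, and the coupling is not small. We find a norm in which it is exactly skew-symmetric (§3).
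2. Inertia is a singular perturbation. We prove a resolvent estimate that is uniform in $\varepsilon$ (§4).
3. The steady flow has a wake of infinite kinetic energy, which the drop displaces when it moves sideways. We measure low frequencies in $\dot H^{1/4}$, a space that contains the wake (§§2, 5, 6).

Constants depend only on $\Lambda$ unless stated otherwise.

## 2. Function spaces and equations

### 2.1 Spaces

Let $Z$ denote the rotation fields $Z_k=(e_k\times x)\cdot\nabla$, $k=1,2,3$. For $j=-1,0,1$, put

$$
E^j=\{u\in H^j(\mathbb R^3):\langle x\rangle^{-1}Zu\in H^j(\mathbb R^3)\}.
$$

Then $H^{j+1}\subset E^j$. Since $Z$ is tangent to $S$, also $H^1(\mathbb R^3\setminus S)\subset E^0$. Let $E_c^j$ be the subspace of elements supported in $\overline B_2$.

We identify $L:=E^0_c$ with a space of functions on $B_2$, and let $V$ consist of the functions on $B_2$ with $u,\nabla u\in L$. The $L$ and $V$ norms of a function on $\mathbb R^3$ are those of its restriction. We take rotation-invariant Hilbert norms on all these spaces.

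Fourier multipliers satisfy

$$
\|a(D)\|_{E^j\to E^{j+k}}\le C\sup_\xi\,\langle\xi\rangle^k\big(|a|+\langle\xi\rangle|\nabla a|\big).\tag{2.1}
$$

Indeed, the commutators of $a(D)$ with $Z$ and $x_i$ are constant multiples of $(Za)(D)$ and $(\partial_ia)(D)$. Writing $\langle x\rangle=\langle x\rangle^{-1}+\sum_i x_i\,(x_i/\langle x\rangle)$, we get the required bound for $\langle x\rangle^{-1}a(D)\langle x\rangle$, and (2.1) follows.

Let $u^{\rm lo}=\chi(D)u$ and $u^{\rm hi}=u-u^{\rm lo}$, where $\chi\in C_c^\infty(B_2)$ is radial and equals $1$ on $B_1$. Define $E^j_a$ by the squared norm $\|u^{\rm hi}\|^2_{E^j}+\|u^{\rm lo}\|^2_{\dot H^a}$, and set

$$
X=E^1_{5/4},\qquad X_0=E^1_{1/4},\qquad Y=E^{-1}_{-3/4},\qquad Y_+=E^0_{-3/4}.
$$

We have $\mathbb D\subset X_0\subset X$, $L\subset Y_+\subset Y$ and $E_c^{-1}\subset Y$. Restriction maps $X$ to $V$, and $\nabla$ maps $X_0$ to $Y_+$.

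For $\operatorname{Re}\zeta\ge0$, put

$$
\|F\|_{Y_\zeta}^2=\inf_{F=F_1+F_2}\Big(\|F_1\|_Y^2+\langle\zeta\rangle^{-1}\|F_2\|_{Y_+}^2\Big),\qquad
\|u\|_{V_\zeta}=\|u\|_V+\langle\zeta\rangle^{1/2}\|u\|_L.
$$

We write $f\equiv g$ if $f-g$ is a gradient. With $\mathbb P$ the Leray projection, define

$$
R_\lambda(\zeta)=\mathbb P(\zeta-\Delta-\lambda\partial_3)^{-1}.
$$

For solenoidal $u\in X$ and $F\in Y$, the relation $(\zeta-\Delta-\lambda\partial_3)u\equiv F$ is equivalent to $u=R_\lambda(\zeta)F$.

### 2.2 Basic estimates

**Lemma 5.** For real $|\lambda|\le1/8$ and $\operatorname{Re}\zeta\ge0$,

$$
\|R_\lambda F\|_X+\|R_\lambda F\|_{V_\zeta}\le C\|F\|_{Y_\zeta},\qquad
\|(R_\lambda-R_0)F\|_{V_\zeta}\le C|\lambda|^{1/4}\|F\|_{Y_\zeta}.
$$

For $\zeta=0$ and $\lambda\neq0$,

$$
\|R_\lambda F\|_{X_0}\le C\|F\|_{E^{-1}_{-7/4}},\qquad \|R_\lambda\phi\|_{X_0}\le C|\lambda|^{-1/4}\|\phi\|_{E_c^{-1}}.
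$$

These operators depend strongly continuously on the parameters in the stated ranges.

*Proof.* Let $d_\lambda=\zeta+|\xi|^2-i\lambda\xi_3$. Always $|d_\lambda|\ge|\xi|^2$. If $|\xi|\ge1$ or $|\zeta|\ge1$, then $|d_\lambda|\ge C^{-1}(\langle\zeta\rangle+|\xi|^2)$.

By (2.1), the high-frequency part of $R_\lambda$ therefore gains $k$ derivatives with norm at most $C\langle\zeta\rangle^{k/2-1}$, for $k=0,1,2$. For $R_\lambda-R_0$ there is an extra factor $|\lambda|$. This gives all the high-frequency bounds.

For $|\xi|\le2$,

$$
|d_\lambda^{-1}|\le \frac{C}{\langle\zeta\rangle|\xi|^2},\qquad |d_\lambda^{-1}-d_0^{-1}|\le \frac{C\min(1,|\lambda|/|\xi|)}{\langle\zeta\rangle|\xi|^2}.
$$

The first inequality gives the gain of two homogeneous derivatives. Local norms of a band-limited function are bounded by the $L^1$ norm of its Fourier transform. The $V_\zeta$ bounds thus follow from Cauchy–Schwarz, the local integrability of $|\xi|^{-5/2}$, and

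$$
\int|\xi|^{-5/2}\min(1,\lambda^2|\xi|^{-2})\,d\xi\le C|\lambda|^{1/2}.
$$

Finally, $|\hat\phi|\le C\|\phi\|_{E_c^{-1}}$ on $B_2$, and

$$
\int\frac{|\xi|^{1/2}\,d\xi}{|\xi|^4+\lambda^2\xi_3^2}\le C\int_0^\infty s^{5/2}\min\big(s^{-4},|\lambda|^{-1}s^{-3}\big)\,ds\le C|\lambda|^{-1/2}.
$$

Continuity follows from (2.1) and dominated convergence. ∎

**Lemma 6.** Multiplication is bounded as follows:

$$
X\cdot X_0\subset E^0_{1/4},\qquad X_0\cdot X_0\subset E^0_{-3/4},\tag{2.2}
$$

$$
H_0^2(\mathcal S)\cdot L\subset L,\qquad H^1_0(\mathcal S)\cdot V\subset L,\qquad H_0^2(\mathcal S)\cdot V\subset V,\tag{2.3}
$$

$$
H_0^1(\mathcal S)\cdot L\subset E_c^{-1},\qquad V\cdot L\subset E_c^{-1}.\tag{2.4}
$$

In particular, first derivatives of the products in (2.2) lie in $Y$ and $E^{-1}_{-7/4}$, respectively.

*Proof.* Since $H^1\subset L^4$, we have $E^1\cdot E^1\subset E^0$. The low part of an element of $X$ is bounded together with its derivatives, so it multiplies $E^0$. The product of two low parts is band-limited, and the product law [3, Corollary 2.55] gives

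$$
\|fg\|_{\dot H^{1/4}}\le C\|f\|_{\dot H^{5/4}}\|g\|_{\dot H^{1/2}}.
$$

This proves the first inclusion in (2.2). For the second, use in addition $X_0\subset\dot H^{3/8}\subset L^{8/3}$ and $L^{4/3}\subset\dot H^{-3/4}$.

On $\mathcal S$, the trace and Sobolev inequalities give

$$
L\subset L_r^2L_\omega^4,\qquad H^1\subset L_r^\infty L^4_\omega,\qquad V\subset L_r^\infty H^{3/2}_\omega\subset L^\infty.
$$

Now (2.3) follows from Leibniz's rule and Hölder's inequality.

In (2.4), each product and its $Z$-derivatives lie in $L^{3/2}(B_2)\subset H^{-1}$, except for $(Za)f$ with $a\in H_0^1(\mathcal S)$ and $f\in L$. That term lies in $L^1_rL_\omega^{4/3}$, which embeds in $H^{-1}$ by duality. ∎

### 2.3 The equations on a fixed domain

Put $N=r_h^2\omega-r_h\nabla_Sr_h$, so that $n\,d\Gamma=N\,d\omega$. The kinematic condition is $\partial_th=u\cdot\omega-c\cdot N$, and its right side has mean zero. The condition $P_1h=0$ determines $c=\mathbf c(u,h)$ through $P_1(u\cdot\omega-\mathbf c\cdot N)=0$. Set

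$$
\mathcal W(u,h)=P(u\cdot\omega-\mathbf c(u,h)\cdot N).
$$

Test the momentum equation with $(M\varphi)\circ\Phi^{-1}$, where $\varphi$ is solenoidal. Then (1.1), with the stress condition understood weakly, becomes

$$
\varepsilon(I+m(h))\partial_tu+\mathcal A(u,h)\equiv0,\qquad \operatorname{div}u=0,\qquad\partial_th=\mathcal W(u,h).\tag{2.5}
$$

Here $m(h)=\rho JM^{\mathsf T}M-I$. With $\nabla^\Phi w=\nabla w(\nabla\Phi)^{-1}$, the other terms are

$$
\begin{aligned}
\mathcal A&=-\Delta u+\varepsilon(u-\mathbf c)\cdot\nabla u+\mathcal N,\qquad \mathcal N=\mathcal N_0+\varepsilon\mathcal Q,\\
\langle\mathcal N_0,\varphi\rangle&=\int\Big(2\mu J\operatorname{sym}\nabla^\Phi(Mu):\nabla^\Phi(M\varphi)-2Du:\nabla\varphi\Big)+\int_S(\kappa-2+\beta r_h\omega_3)\,\varphi\cdot\omega,\\
\mathcal Q&=\rho JM^{\mathsf T}\Big(M_tu+\nabla^\Phi(Mu)(Mu-\mathbf c-\Phi_t)\Big)-(u-\mathbf c)\cdot\nabla u.
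\end{aligned}
$$

In $M_t$ and $\Phi_t$ we substitute $\mathcal W(u,h)$ for $\partial_th$. The terms $m$, $\mathcal N_0$ and $\mathcal Q$ are supported in $\overline B_{3/2}$. As functions of $u$, $\mathbf c$ and $\mathcal W$ are linear, $\mathcal N_0$ is affine, and $\mathcal Q$ is quadratic.

**Lemma 7.** For some $r_0>0$, the maps $\mathbf c,\mathcal W,\mathcal N_0,\mathcal Q,m$ are smooth on $V\times\{h\in\mathsf H^{5/2}:|h|_{5/2}<r_0\}$, with values in $\mathbb R^3,\mathsf H^{3/2},E_c^{-1},E_c^{-1},\mathcal L(L)$, respectively. Their derivatives are bounded on bounded sets.

*Proof.* The space $H^{3/2}(S)$ is an algebra, multiplies $H^{1/2}(S)$, and contains the traces of $V$. This handles $\mathbf c$ and $\mathcal W$, and it shows that $\kappa\in H^{1/2}(S)$ depends smoothly on $h$. The map $a\mapsto a\omega\delta_S$ is bounded from $H^{1/2}(S)$ to $E_c^{-1}$.

Since $H^2$ is an algebra, $M-I$, $J-1$ and $(\nabla\Phi)^{-1}-I$ are smooth with values in $H^2_0(\mathcal S)$. Likewise $\Phi_t\in H^2_0(\mathcal S)$ and $M_t\in H_0^1(\mathcal S)$. By (2.3), $m$ acts on $L$, and every bulk term belongs to $\operatorname{div}L$, $H_0^1(\mathcal S)\cdot L$ or $V\cdot L$. Now apply (2.4). ∎

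A **solution** on $[0,T]$ is a pair satisfying (2.5) with

$$
(u,h)\in H^{3/4}(0,T;X_0\times\mathsf H^{5/2}),\qquad \partial_tu|_{B_2}\in H^{1/4}(0,T;L),\qquad |h(t)|_{5/2}<r_0.
$$

Such pairs are continuous in time. For $\varepsilon=0$, the field $u\in\dot H^1$ is determined by $h$, and we impose only the conditions on $h$.

## 3. The linearized operator without inertia

### 3.1 The two-phase Stokes operator

Put $Au=-\operatorname{div}(2\mu Du)$, with interface $S$, and $K=-\Delta_S-2$. The Lie derivatives $\mathcal Z_ku=Z_ku-e_k\times u$ commute with $A$ and $\rho$. Define

$$
\langle\!\langle f,u\rangle\!\rangle=\langle f,u\rangle+\sum_k\langle\mathcal Z_kf,\mathcal Z_ku\rangle.
$$

For a surface force we have $\langle\!\langle a\omega\delta_S,u\rangle\!\rangle=\langle(1-\Delta_S)a,u\cdot\omega\rangle_S$.

Let $\mathbb V_\zeta$ consist of the solenoidal $u$ with $u,\mathcal Z_ku\in\dot H^1$ and finite norm

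$$
\|u\|_{\mathbb V_\zeta}^2=\|\nabla u\|_2^2+\sum_k\|\nabla\mathcal Z_ku\|_2^2+|\zeta|\langle\!\langle u,u\rangle\!\rangle.
$$

The last term is omitted when $\zeta=0$. Sobolev's inequality gives $\|u\|_{V_\zeta}\le C\|u\|_{\mathbb V_\zeta}$. Inserting a cutoff equal to $1$ near $\overline B_2$, we also get

$$
|\langle\!\langle f,u\rangle\!\rangle|\le C\|f\|_{Y_\zeta}\|u\|_{\mathbb V_\zeta}\qquad(f\in E_c^{-1}).
$$

For such $f$ and $\operatorname{Re}\zeta\ge0$, the equation $\zeta\rho u+Au\equiv f$ has a unique solution in $\mathbb V_\zeta$, and

$$
\|u\|_{\mathbb V_\zeta}\le C\|f\|_{Y_\zeta}.\tag{3.1}
$$

This follows from Lax–Milgram, the identity $2\|Du\|_2^2=\|\nabla u\|_2^2$, and difference quotients along rotations.

### 3.2 Explicit solutions

Let $g$ be a spherical harmonic of degree $j\ge1$. Lamb's classical solutions of the Stokes equations are

$$
\psi_g=a(r)g\,\omega+\frac{(r^2a)'}{j(j+1)r}\nabla_Sg,
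$$

where $a\in\operatorname{span}(r^{j-1},r^{j+1})$ inside and $a\in\operatorname{span}(r^{-j},r^{-j-2})$ outside. The profiles $r^{j+1}$ and $r^{-j}$ have pressures $\nu\frac{4j+6}{j}r^jg$ and $\frac{4j-2}{j+1}r^{-j-1}g$. The other two have pressure zero.

Impose $a(1)=1$ and $a'(1)=s$ on both sides. The tractions on $S$ are

$$
\begin{aligned}
T_{\rm in}\omega&=\nu\frac{(2j+3)(j-1)-3s}{j}\,g\omega+\nu\frac{(2j+1)s+j-1}{j(j+1)}\nabla_Sg,\\
T_{\rm out}\omega&=\frac{3s-(2j-1)(j+2)}{j+1}\,g\omega-\frac{(2j+1)s+j+2}{j(j+1)}\nabla_Sg.
\end{aligned}
$$

Their tangential parts agree when $s=-(j+2-3\vartheta)/(2j+1)$. With this choice we have, on $S$,

$$
\psi_g=g\omega+\frac{3(j+\vartheta)\nabla_Sg}{j(j+1)(2j+1)},\qquad
\operatorname{div}_S\psi_g=\frac{j+2-3\vartheta}{2j+1}g,\qquad
(T\omega)_{\rm tan}=-\frac{3\vartheta\nabla_Sg}{j(j+1)}.\tag{3.2}
$$

Moreover $[T]\omega=k_jg\omega$, where

$$
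k_j=\frac{p_jq_j}{(1-\vartheta)j(j+1)(2j+1)},\qquad p_j=2j^2+4j+3\vartheta,\qquad q_j=2j^2+1-3\vartheta.
$$

Thus $\gamma_j=(j-1)(j+2)/k_j$ and $k_1\bar c=-\beta$.

The Hadamard–Rybczyński flow is $\bar U=\bar c\,\psi_{\omega_3}$. Its relative velocity on $S$ is tangential:

$$
b:=(\bar U-\bar ce_3)|_S=-\tfrac12(1-\vartheta)\bar c\,\nabla_S\omega_3.
$$

Put $\bar z=(\bar U,0)$. On solenoidal fields, the derivatives at $\bar z$ have the form

$$
\begin{aligned}
D\mathcal N_0(\bar z)(u,h)&=Au+\Delta u+(Kh)\omega\delta_S+Bh,\\
D\mathcal W(\bar z)(u,h)&=P\big(u\cdot\omega-\bar ce_3\cdot(2h\omega-\nabla_Sh)\big).
\end{aligned}
$$

The operator $B:\mathsf H^{5/2}\to E_c^{-1}$ collects the variations of the viscous and gravity terms, and it is proportional to $\beta$.

Given $h$, solve $Au+(Kh)\omega\delta_S+Bh\equiv0$ and set $\mathsf Ah=D\mathcal W(\bar z)(u,h)$. This defines the linearized boundary operator $\mathsf A:\mathsf H^{5/2}\to\mathsf H^{3/2}$.

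### 3.3 An exact dissipation identity

**Proposition 8.** There are weights $w_j\asymp j^{-2}$, independent of $\beta$, such that for all $h\in\mathsf H^{5/2}$,

$$
\operatorname{Re}\sum_{j\ge2}w_j\langle P_j\mathsf Ah,P_jh\rangle=-\sum_{j\ge2}w_j\gamma_j|P_jh|_0^2.
$$

In particular, every eigenvalue of $\mathsf A$ has real part at most $-\gamma_*$.

*Proof.* **The linearized jump conditions.** Let $h$ be a spherical harmonic of degree $l\ge2$. The corresponding $u$ has all its rotational derivatives in $\dot H^1$. Its trace is therefore smooth, and $u$ is smooth up to $S$ from each side.

Put $\dot M=DM(0)h$. The Eulerian variation

$$
u'=u+\dot M\bar U-(\mathcal Eh\cdot\nabla)\bar U
$$

solves the homogeneous Stokes equations in each phase. Let $T'$ be its stress. By (3.2), $[\partial_r\bar U]=-\frac32\vartheta(\nu^{-1}-1)\bar c\,\nabla_S\omega_3$. Differentiating $[v]=0$ therefore gives

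$$
[u']=-h[\partial_r\bar U]=\tfrac32(1-2\vartheta)\bar c\,h\nabla_S\omega_3.\tag{3.3}
$$

Extend both stresses of $\bar U$ across $S$ by their explicit formulas, and put $\Sigma=\bar T_{\rm in}-\bar T_{\rm out}+(2+\beta x_3)I$. Then $\operatorname{div}\Sigma=\beta e_3$, and $\Sigma\omega=0$ on $S$.

Let $\Pi=I-\omega\otimes\omega$. On both sides of $S$, the tangential block of $D\bar U$ is $\frac12(1-\vartheta)\bar c\,\omega_3\Pi$ and its radial entry is $-(1-\vartheta)\bar c\,\omega_3$. Hence $\Sigma=3(2\vartheta-1)\bar c\,\omega_3\Pi$ on $S$. Differentiating the stress condition gives

$$
[T']\omega=-(Kh)\omega-h(\partial_r\Sigma)\omega+\Sigma\nabla_Sh=-(Kh)\omega-\beta he_3+\operatorname{div}_S(h\Sigma).\tag{3.4}
$$

Since $\omega\cdot\partial_r\bar U=-\operatorname{div}_Sb$, differentiating the kinematic condition gives

$$
\mathsf Ah=P\big(u'\cdot\omega-\operatorname{div}_S(hb)\big).\tag{3.5}
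$$

**The matrix of $\mathsf A$.** Let $g$ have degree $j\ge2$. Green's formula for $u'$ and $\psi_g$ in the two phases yields

$$
k_j\int_Sg\,u'\cdot\omega=\int_S[T']\omega\cdot\psi_g+\frac{3\vartheta}{j(j+1)}\int_S[u']\cdot\nabla_Sg.\tag{3.6}
$$

Expanding $\Delta_S(\omega_3g)$ shows that

$$
\int_Sh\nabla_S\omega_3\cdot\nabla_Sg=\alpha\int_S\omega_3gh,\qquad \alpha=\tfrac12\big(2+j(j+1)-l(l+1)\big).
$$

These integrals vanish unless $l=j\pm1$. We have $\alpha=j+1$ for $l=j-1$, and $\alpha=-j$ for $l=j+1$.

Substitute (3.2)–(3.4) into (3.5)–(3.6), using $-\beta=\frac32(2+\vartheta)\bar c$. The result is

$$
\int_Sg\,\mathsf Ah=-\gamma_j\int_Sgh+\frac{\bar c}{2(2j+1)k_j}\Big(I_0+\frac{\alpha I_1}{j(j+1)}\Big)\int_S\omega_3gh,
$$

where

$$
\begin{aligned}
I_0&=3(2+\vartheta)(2j+1)+6(1-2\vartheta)(j+2-3\vartheta),\\
I_1&=9(2+\vartheta)(j+\vartheta)+9\vartheta(1-2\vartheta)(2j+1)-p_jq_j.
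\end{aligned}
$$

Expansion gives $jI_0+I_1=-2(j^2-4)p_j$ and

$$
d_j:=(j+1)I_0-I_1=4j^4+8j^3+20j^2+22j+18-(6j^2+84j+63)\vartheta+36(2j+1)\vartheta^2.
$$

By density, for every $h\in\mathsf H^{5/2}$ and with $h_j=P_jh$,

$$
P_j\mathsf Ah=-\gamma_jh_j+(1-\vartheta)\bar c\,P_j\big(\omega_3(a_jh_{j+1}-b_jh_{j-1})\big),\tag{3.7}
$$

where

$$
a_j=\frac{jd_j}{2p_jq_j},\qquad b_j=\frac{(j+1)(j^2-4)}{q_j}.
$$

**The weights.** Since $0<\vartheta<1$, we have $d_j\ge4j^4+8j^3+14j^2-62j-45>0$ for $j\ge2$. Hence $a_j>0$ and $b_{j+1}>0$ for $j\ge2$. Define

$$
w_2=1,\qquad w_{j+1}=w_ja_j/b_{j+1}.
$$

Since $a_j/b_{j+1}=\frac j{j+2}(1+O(j^{-2}))$, we get $w_j\asymp j^{-2}$. The coupling terms in (3.7) contribute a multiple of

$$
\sum_{j\ge2}(w_ja_j-w_{j+1}b_{j+1})\operatorname{Re}\langle\omega_3h_{j+1},h_j\rangle,
$$

which is zero. ∎

## 4. A resolvent estimate uniform in the inertia

For $\operatorname{Re}\tau\ge0$ and $\zeta=\varepsilon\tau$, consider

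$$
\zeta\rho u+Au+(Kh)\omega\delta_S+Bh\equiv f,\qquad \tau h-D\mathcal W(\bar z)(u,h)=q.\tag{4.1}
$$

**Proposition 9.** There is $\delta>0$ with the following property. If $0\le\mathrm{Ar}\le\delta$, $f\in E_c^{-1}$ and $q\in\mathsf H^{3/2}$, then (4.1) has a unique solution in $\mathbb V_\zeta\times\mathsf H^{5/2}$, and

$$
\|u\|_{\mathbb V_\zeta}+|h|_{5/2}+|\tau||h|_{3/2}\le C\big(\|f\|_{Y_\zeta}+|q|_{3/2}\big).\tag{4.2}
$$

*Proof.* **Step 1: removing the top-order part of $B$.** We use a solenoidal version of Alinhac's good unknown [1]. Put $\mathbf e=\mathcal Eh$, so that $\dot M=\nabla\mathbf e-(\operatorname{div}\mathbf e)I$. We claim that

$$
\|Bh-A(\dot M\bar U)\|_{E_c^{-1}}\le C|\beta||h|_{3/2}.\tag{4.3}
$$

Tested with $\varphi$, this difference consists of three kinds of terms:

- the gravity term $\beta\int_Sh\omega_3\,\varphi\cdot\omega$;
- integrals of contractions of $\mu\,\nabla\mathbf e\otimes\nabla\bar U\otimes\nabla\varphi$;
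- the term $\int2\mu D\bar U:\nabla(\dot M\varphi)$.

The first two satisfy (4.3), because $\|\nabla\mathbf e\|_{H^1}\le C|h|_{3/2}$ and $\bar U$ is piecewise smooth of size $O(|\beta|)$. In the third, integrate by parts in each phase. This gives a bulk force in $L$ and a surface force with density in $H^{1/2}(S)$, both of size $C|\beta||h|_{3/2}$. So (4.3) holds.

Next, $\operatorname{div}(\dot M\bar U)=\operatorname{tr}(\nabla\bar U\nabla\mathbf e)$ has mean zero and $L$-norm at most $C|\beta||h|_{3/2}$. The divergence maps $H_0^1(B_2)$ onto the mean-zero functions in $L^2(B_2)$ [8, Chapter III], and its minimal-norm right inverse commutes with rotations. We thus obtain $G_1h\in E_c^1$ with

$$
\operatorname{div}G_1h=\operatorname{div}(\dot M\bar U),\qquad\|G_1h\|_{E^1}\le C|\beta||h|_{3/2}.
$$

The field $Gh=G_1h-\dot M\bar U$ is solenoidal, and

$$
\|Gh\|_{E^1}\le C|\beta||h|_{5/2},\qquad\|Gh\|_{L}\le C|\beta||h|_{3/2}.
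$$

Since $\mathbf e$ is radial and equals $h\omega$ on $S$, we have $-\dot M\bar U\cdot\omega=\bar U\cdot(2h\omega-\nabla_Sh)$ on $S$. Therefore $w=u-Gh$ satisfies

$$
\zeta\rho w+Aw+(Kh)\omega\delta_S\equiv\tilde f,\qquad \tau h+P(b\cdot\nabla_Sh)-P(w\cdot\omega)=\tilde q,\tag{4.4}
$$

where

$$
\mathfrak d:=\|\tilde f\|_{Y_\zeta}+|\tilde q|_{3/2}\le\|f\|_{Y_\zeta}+|q|_{3/2}+C\big(|\beta|+\mathrm{Ar}\,|\tau|\big)|h|_{3/2}.\tag{4.5}
$$

**Step 2: an estimate with a lower-order remainder.** Let $\mathfrak n=\|w\|_{\mathbb V_\zeta}+|h|_{5/2}+|\tau||h|_{3/2}$. By (3.1) and the second equation in (4.4),

$$
\mathfrak n\le C(|h|_{5/2}+\mathfrak d).
$$

Define a solenoidal test field by

$$
\varphi=\sum_{l\ge2}l\Big(\chi_lh_l\,\omega+\frac{(r^2\chi_l)'}{l(l+1)r}\nabla_Sh_l\Big),\qquad\chi_l(r)=\chi_0(l(r-1)).
$$

Scaling and orthogonality give $\|\varphi\|_{H^k}\le C|h|_{k+1/2}$ for $k=1,2$. Hence $\|\varphi\|_{\mathbb V_\zeta}\le C\mathfrak n$. Also $\varphi\cdot\omega=\sum_l lh_l$ on $S$. Pairing the first equation in (4.4) with $\varphi$ in $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ gives

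$$
|h|_{5/2}^2\le C\|w\|_{\mathbb V_0}\big(|h|_{5/2}+\varepsilon|\tau||h|_{3/2}\big)+C\mathfrak d\mathfrak n.
$$

Consequently $\mathfrak n\le C(\|w\|_{\mathbb V_0}+\mathfrak d)$.

Now pair the same equation with $w$, substitute the second equation, and take real parts. With $Q=(1-\Delta_S)K$, we get

$$
C^{-1}\|w\|_{\mathbb V_0}^2+\operatorname{Re}\tau\,\langle Qh,h\rangle\le C\mathfrak d\mathfrak n+|\operatorname{Re}\langle Qh,b\cdot\nabla_Sh\rangle|.
$$

The last term is at most $C|\beta||h|_2^2$, because $[Q,b\cdot\nabla_S]-(\operatorname{div}_Sb)Q$ has order four. Thus $\mathfrak n\le C(\mathfrak d+|\beta|^{1/2}|h|_2)$. For small $\delta$ we absorb the term containing $\mathrm{Ar}$ in (4.5), and obtain

$$
\|u\|_{\mathbb V_\zeta}+|h|_{5/2}+|\tau||h|_{3/2}\le C\big(\|f\|_{Y_\zeta}+|q|_{3/2}+|\beta|^{1/2}|h|_2\big).\tag{4.6}
$$

**Step 3: removing the remainder.** Suppose that (4.2) fails for every choice of $\delta$ and $C$. Then there is a sequence of parameters and solutions such that $\mathrm{Ar}_n\to0$, the left side of (4.2) equals $1$, and the norms of the data tend to zero.

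By (4.6), $|\beta_n||h_n|_2^2$ is bounded below. Hence $|\beta_n|$ is bounded below, and $\varepsilon_n\to0$. Also

$$
|\tau_n||h_n|_2^2\le|\tau_n||h_n|_{3/2}|h_n|_{5/2}\le1,
$$

so $\tau_n$ is bounded and $\zeta_n\to0$.

Along a subsequence, the parameters and $\tau_n$ converge, and $(u_n,h_n)$ converges weakly in $\mathbb V_0\times\mathsf H^{5/2}$. Then $h_n\to h\ne0$ in $H^2(S)$. The limit satisfies $\mathsf Ah=\tau h$ with $\operatorname{Re}\tau\ge0$, which contradicts Proposition 8.

**Step 4: existence.** Eliminating $u$ by (3.1) leaves a bounded operator $\mathsf H^{5/2}\to\mathsf H^{3/2}$ that is affine in $\beta$. By (4.2), it is uniformly bounded below as the Bond number runs from $0$ to $\beta$.

At Bond number $0$ it commutes with rotations, so it is a nonzero scalar on each space of spherical harmonics. Its range is then both dense and closed. The method of continuity finishes the proof. ∎

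We now restate this result with a force as the unknown. For $F\in Y$ and $u=R_0(\zeta)F$, put

$$
\mathcal T_0(\tau)(F,h)=\Big(F+\zeta m(0)u+D\mathcal N_0(\bar z)(u,h),\ \ \tau h-D\mathcal W(\bar z)(u,h)\Big).
$$

Give the domain and the range the respective norms

$$
\|F\|_{Y_\zeta}+|h|_{5/2}+|\tau||h|_{3/2},\qquad \|f\|_{Y_\zeta}+|q|_{3/2}.\tag{4.7}
$$

**Corollary 10.** The operator $\mathcal T_0(\tau):Y\times\mathsf H^{5/2}\to Y\times\mathsf H^{3/2}$ is invertible, with inverse uniformly bounded in the norms (4.7). The same holds with $E_c^{-1}$ in place of $Y$.

*Proof.* The first component of $\mathcal T_0(F,h)$ differs from $F$ by an element of $E_c^{-1}$ whose $Y_\zeta$-norm is at most $C(\|u\|_{V_\zeta}+|h|_{5/2})$. For $f\in E_c^{-1}$, the equation $\mathcal T_0(F,h)=(f,q)$ is therefore equivalent to (4.1), and Proposition 9 applies.

For general $f$, take $F-f$ as the unknown. The new right side is $(f,q)-\mathcal T_0(f,0)$. Its first component lies in $E_c^{-1}$, and Lemma 5 bounds its norm. ∎

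## 5. Proof of Theorem 1

In this section $\zeta=0$.

**Construction.** For $s\in[\frac12,2]$, set $\lambda=s\varepsilon\bar c$, so that $|\lambda|\asymp\mathrm{Ar}$. The unknown is

$$
y=(\phi,h,w)\in E_c^{-1}\times\mathsf H^{5/2}\times X_0,\qquad\operatorname{div}w=0.
$$

With $u=R_\lambda\phi+w$, define

$$
\begin{aligned}
\Psi_s(y)&=\big(\phi+\mathcal N(u,h),\ -\mathcal W(u,h),\ w+\varepsilon R_\lambda\operatorname{div}(u\otimes u)\big),\\
\bar\Psi(y)&=\big(\phi+\mathcal N_0(R_0\phi+w,h),\ -\mathcal W(R_0\phi+w,h),\ w\big).
\end{aligned}
$$

The point $\bar y=(-\mathcal N_0(\bar z),0,0)$ has norm $O(|\beta|)$ and is a zero of $\bar\Psi$. The derivative $D\bar\Psi(\bar y)$ is block triangular, with diagonal blocks $\mathcal T_0(0)$ and $I$. It is therefore uniformly invertible.

If $\|y-\bar y\|\le\min(|\beta|,r_0/2)$, Lemma 5 gives $\|u\|_V\le C|\beta|$ and $\|u\|_{X_0}\le C|\beta|\mathrm{Ar}^{-1/4}$. In particular, $\varepsilon\|u\|_{X_0}^2\le C|\beta|\mathrm{Ar}^{1/2}$. Lemmas 5–7 then yield

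$$
\|\Psi_s(y)-\bar\Psi(y)\|\le C|\beta|\mathrm{Ar}^{1/4},\qquad\|D\Psi_s(y)-D\bar\Psi(y)\|\le C\mathrm{Ar}^{1/4}.
$$

Choose $C_1$ large and then $\delta$ small. The map $y\mapsto y-D\bar\Psi(\bar y)^{-1}\Psi_s(y)$ is a contraction of the ball $\|y-\bar y\|\le C_1|\beta|\mathrm{Ar}^{1/4}$, uniformly in $s$.

Its fixed point depends continuously on $s$, and it is axisymmetric by uniqueness. Hence $\mathbf c(u,h)=c_se_3$, with $|c_s-\bar c|\le C|\beta|\mathrm{Ar}^{1/4}$.

The continuous map $s\mapsto c_s/\bar c$ sends $[\frac12,2]$ into itself, so it has a fixed point. For that $s$ we have $\lambda=\varepsilon c_s$. We thus obtain a steady solution $z_*=(U,h_*)$ of (2.5), with

$$
\|U-\bar U\|_V+|h_*|_{5/2}+|c_*-\bar c|\le C|\beta|\mathrm{Ar}^{1/4},\qquad\|U\|_{X_0}\le C|\beta|\mathrm{Ar}^{-1/4}.\tag{5.1}
$$

**Smoothness.** Weak $H^1$ solutions of the steady Navier–Stokes equations in three dimensions are smooth in the interior. They are also smooth up to a smooth boundary on which their trace is smooth [8]. In particular, $U$ is smooth for $r>3/2$.

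For the interface we use Angenent's parameter trick [2]. Choose a radial $\tilde\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{7/4}$. Put

$$
\tilde{\mathcal N}=\mathcal N+\varepsilon\tilde\chi\,(u-\mathbf c)\cdot\nabla u,\qquad w_*=-\varepsilon R_0\big((1-\tilde\chi)(U-c_*e_3)\cdot\nabla U\big).
$$

The field $w_*$ solves the Stokes system with a smooth force, so it is smooth. Moreover $U=R_0\phi_*+w_*$, where $\phi_*=-\tilde{\mathcal N}(z_*)$.

Replace $\omega_3$ in the gravity term by $e\cdot\omega$, with $e\in\mathbb R^3$ a parameter, and consider

$$
\phi+\tilde{\mathcal N}(R_0\phi+w,h;e)=0,\qquad-\mathcal W(R_0\phi+w,h)=0.
$$

At our solution, the derivative of this system in $(\phi,h)$ is $\mathcal T_0(0)+O(\mathrm{Ar}^{1/4})$, which is invertible. So $(\phi,h)$ is locally a smooth function of $(w,e)\in V\times\mathbb R^3$.

The system is equivariant under simultaneous rotation of all four variables. The rotates of $(w_*,e_3)$ depend smoothly on the rotation. By local uniqueness, so do the rotates of $(\phi_*,h_*)$. Thus $h_*$ and $U|_S$ are smooth, and $U$ is smooth up to $S$ from each side.

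Finally, $\nabla U\in L^2$ and $U\in L^6$. Interior estimates show that $U$ and its derivatives are bounded for $r>2$. There the vorticity solves a linear elliptic system whose coefficients are bounded with all their derivatives. Summing interior estimates over balls of a fixed radius gives $\nabla U\in H^2(\{r>3\})$. Hence $U\in\mathbb D$. ∎

## 6. The evolution problem

### 6.1 Linearization at the steady solution

Set $\lambda=\varepsilon c_*$, and write $\mathcal A=-(\Delta+\lambda\partial_3)u+\mathcal B$, where

$$
\mathcal B(u,h)=\mathcal N(u,h)+\varepsilon\operatorname{div}(u\otimes u)-\varepsilon(\mathbf c(u,h)-c_*e_3)\cdot\nabla u.
$$

For $z=(u,h)$,

$$
D\mathcal B(z_*)z=D\mathcal N(z_*)z+\varepsilon\operatorname{div}(U\otimes u+u\otimes U)-\varepsilon(D\mathbf c(z_*)z)\cdot\nabla U.
$$

By Lemma 6 and (5.1), the last two terms define an operator $X\times\mathsf H^{5/2}\to Y$ of norm at most $C\varepsilon\|U\|_{X_0}\le C\mathrm{Ar}^{3/4}$.

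With $z=(u,h)$ and $u=R_\lambda(\zeta)F$, define

$$
\mathcal T(\tau)(F,h)=\Big(F+\zeta m(h_*)u+D\mathcal B(z_*)z,\ \ \tau h-D\mathcal W(z_*)z\Big).
$$

Lemmas 5 and 7 and (5.1) give $\|\mathcal T(\tau)-\mathcal T_0(\tau)\|\le C\mathrm{Ar}^{1/4}$ in the norms (4.7). We decrease $\delta$ for the last time. Then $\mathcal T(\tau)$ is uniformly invertible for $\operatorname{Re}\tau\ge0$. Its inverse is holomorphic in the open half-plane and strongly continuous up to the boundary.

*From now on constants may also depend on $\varepsilon>0$. They remain independent of $\beta$.*

Let $\mathbb Y=H^{3/4}(\mathbb R;Y)+H^{1/4}(\mathbb R;Y_+)$. Its squared norm is equivalent to

$$
\int_{\mathbb R}\langle s\rangle^{3/2}\|\hat F(s)\|_{Y_{i\varepsilon s}}^2\,ds.
$$

Let $\mathbb E$ and $\mathbb F$ consist of the elements supported in $t\ge0$ of, respectively,

$$
\mathbb Y\times\big(H^{3/4}(\mathbb R;\mathsf H^{5/2})\cap H^{7/4}(\mathbb R;\mathsf H^{3/2})\big)\qquad\text{and}\qquad\mathbb Y\times H^{3/4}(\mathbb R;\mathsf H^{3/2}).
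$$

By the Plancherel and Paley–Wiener theorems, $\mathcal T=\mathcal T(\partial_t):\mathbb E\to\mathbb F$ is an isomorphism. Both it and its inverse are *causal*: the output before any given time depends only on the input before that time.

Recall that extension by zero from $\mathbb R_+$ is bounded on $H^{1/4}$. It is also bounded on the elements of $H^{3/4}$ that vanish at $t=0$.

For $z=(u,h)$ on $\mathbb R_+$, put

$$
\|z\|_*=\|z\|_{H^{3/4}(X\times\mathsf H^{5/2})}+\|\partial_tu\|_{H^{1/4}(L)}+\|u^{\rm lo}\|_{L^\infty(\dot H^{1/4})}+\|\partial_tu^{\rm lo}\|_{L^2(\dot H^{1/4})}.
$$

For $y=(F,h)\in\mathbb E$, let $z[y]=(R_\lambda(\varepsilon\partial_t)F,h)$. Then

$$
z[y](0)=0,\qquad\|z[y]\|_*\le C\|y\|_{\mathbb E}.\tag{6.1}
$$

Lemma 5 bounds the first two terms of the norm. For the last two, put $\mathcal O=\varepsilon\partial_t-\Delta-\lambda\partial_3$. Then $\mathcal Ou^{\rm lo}=\mathbb PF^{\rm lo}\in L^2(\dot H^{-3/4})$. The $\dot H^{1/4}$ energy estimate bounds the third term, and the equation bounds the fourth.

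### 6.2 The nonlinear terms

The pair $z_*+z$ solves (2.5) exactly when

$$
\mathcal P(z):=\Big(\mathcal Ou+\varepsilon m(h_*+h)\partial_tu+\mathcal B(z_*+z)-\mathcal B(z_*),\ \ \partial_th-\mathcal W(z_*+z)\Big)
$$

vanishes, the first component modulo gradients. Let $\mathcal R$ be $\mathcal P$ minus its linearization at $0$.

**Lemma 11.** If $\|z\|_*$ and $\|\tilde z\|_*$ are small and $z(0)=\tilde z(0)$, then

$$
\|\mathcal R(z)-\mathcal R(\tilde z)\|_{\mathbb F}\le C\big(\|z\|_*+\|\tilde z\|_*\big)\|z-\tilde z\|_*.
$$

*Proof.* We use the difference-quotient norm of $H^{3/4}(\mathbb R_+)$ and the embedding $H^{3/4}\subset L^\infty$. They show that bounded bilinear maps act boundedly on $H^{3/4}$, as do Lipschitz maps that vanish at zero. By Lemma 7 and the integral mean value formula, the Taylor remainders of $\mathcal N$, $\mathcal W$ and $\mathbf c\cdot\nabla U$ satisfy the required estimate in $H^{3/4}$.

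The remaining terms are $\varepsilon$ times

$$
\operatorname{div}(u\otimes u),\qquad -\big(\mathbf c(z_*+z)-c_*e_3\big)\cdot\nabla u,\qquad \big(m(h_*+h)-m(h_*)\big)\partial_tu.
$$

The first two come from bounded bilinear maps $X\times X_0\to Y$ and $\mathbb R^3\times X_0\to Y$. Split the $X_0$ factor into its high and low parts. The high part lies in $H^{3/4}(X_0)$. The low part lies in $L^\infty(X_0)$ and has derivative in $L^2(X_0)$. It therefore multiplies $L^2(\mathbb R_+)$ and $H^1(\mathbb R_+)$, and hence $H^{3/4}(\mathbb R_+)$ by interpolation.

All the differences considered so far vanish at $t=0$, so they extend by zero. The third term is estimated in $H^{1/4}(L)\subset H^{1/4}(Y_+)$, since $H^{3/4}$ multiplies $H^{1/4}$. ∎

### 6.3 Global solutions

**Proposition 12.** There is $\mathfrak e_0=\mathfrak e_0(\Lambda,\varepsilon)>0$ with the following property. Let $z_0=(u_0,h_0)\in X_0\times\mathsf H^{5/2}$, with $u_0$ solenoidal. Suppose that $\mathcal A(z_0)\equiv f_0\in Y_+$, that $h_1:=\mathcal W(z_0)\in\mathsf H^{5/2}$, and that

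$$
\mathfrak e:=\|z_0-z_*\|_{X_0\times\mathsf H^{5/2}}+\|f_0\|_{Y_+}+|h_1|_{5/2}\le\mathfrak e_0.
$$

Then (2.5) has a global solution $z_*+z$ with initial value $z_0$ and $\|z\|_*\le C\mathfrak e$. It is the only solution on each interval $[0,T]$.

*Proof.* **Lifting the data.** Write $z_0-z_*=(a,k)$, and fix $\theta\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. Put

$$
u^\sharp=\theta a^{\rm hi}+e^{t(\Delta+\lambda\partial_3)/\varepsilon}a^{\rm lo},\qquad h^\sharp=\theta\,(k+th_1).
$$

Then $z^\sharp=(u^\sharp,h^\sharp)$ satisfies $\|z^\sharp\|_*\le C\mathfrak e$.

Let $g(t)=\mathcal B(z_*+z^\sharp(t))-\mathcal B(z_*)$. The estimates in the proof of Lemma 11 give $\|g\|_{H^{3/4}(\mathbb R_+;Y)}\le C\mathfrak e$. Since $\mathcal A(z_*)\equiv0$, we have $f_0\equiv g(0)-(\Delta+\lambda\partial_3)a$. Modulo gradients, the first component of $\mathcal P(z^\sharp)$ is therefore

$$
\big\{g-\theta g(0)\big\}+\big\{\theta f_0+\varepsilon\theta'a^{\rm hi}+\theta(\Delta+\lambda\partial_3)a^{\rm lo}+\varepsilon m(h_*+h^\sharp)\partial_tu^\sharp\big\}.
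$$

The first brace lies in $H^{3/4}(\mathbb R_+;Y)$ and vanishes at $0$. The second lies in $H^{1/4}(\mathbb R_+;Y_+)$. The second component of $\mathcal P(z^\sharp)$ lies in $H^{3/4}(\mathbb R_+;\mathsf H^{3/2})$, and it vanishes at $0$ by the choice of $h_1$. Thus $\mathcal P(z^\sharp)$ is represented by some $\mathfrak r\in\mathbb F$ with $\|\mathfrak r\|_{\mathbb F}\le C\mathfrak e$.

**Existence.** We seek $z=z^\sharp+z[y]$. It suffices to solve

$$
y=\mathcal J(y):=-\mathcal T^{-1}\big(\mathfrak r+\mathcal R(z^\sharp+z[y])-\mathcal R(z^\sharp)\big).
$$

By (6.1) and Lemma 11, $\mathcal J$ has Lipschitz constant at most $\frac12$ on a fixed ball $\|y\|_{\mathbb E}\le r_1$, provided $\mathfrak e_0$ is small. Also $\|\mathcal J(0)\|\le C\mathfrak e$. So there is a fixed point $y_0$ with $\|y_0\|\le C\mathfrak e\le r_1/2$.

**Uniqueness.** Let $z_*+z^\sharp+(u,h)$ be another solution on $[0,T]$. The kinematic equation gives $\partial_th\in H^{3/4}(0,T;\mathsf H^{3/2})$ and $h(0)=\partial_th(0)=0$. The momentum equation gives $\mathcal Ou\equiv F$, where $F$ is the sum of a term in $H^{3/4}(0,T;Y)$ that vanishes at $0$ and a term in $H^{1/4}(0,T;Y_+)$.

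Extend $(F,h)$ to some $y\in\mathbb E$. Taking the Fourier transform in $x$ shows that $(u,h)=z[y]$ on $[0,T]$.

Let $d(t)$ be the distance in $\mathbb E$ from $y-y_0$ to the subspace of elements supported in $[t,\infty)$. Then $d(0)=0$, and $d$ is continuous because time translations are strongly continuous isometries.

Suppose that $t\le T$ and $d(t)<r_1/2$. Choose $y'$ equal to $y$ before time $t$, with $\|y'-y_0\|=d(t)$. By causality, $\mathcal J(y')$ also equals $y$ before time $t$. Hence

$$
d(t)\le\|\mathcal J(y')-\mathcal J(y_0)\|\le d(t)/2,
$$

so $d(t)=0$. By continuity, $d$ vanishes on $[0,T]$. ∎

## 7. Proofs of Theorems 2–4

**Compatible data.** Let $z_0\in\mathbb D\times\mathsf H^{7/2}$ be compatible, with $|h_0|_{5/2}<r_0$. The trace theorem gives $h_1=\mathcal W(z_0)\in\mathsf H^{5/2}$. Integrating the viscous term by parts in each phase gives

$$
\mathcal A(z_0)=f+a\omega\delta_S,\qquad a=\big(n\cdot[2\mu Dv_0]n+\kappa-2+\beta x_3\big)\circ\Phi.
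$$

Here $f\in H^1(\mathbb R^3\setminus S)\subset E^0$ and $a\in H^{3/2}(S)$. By compatibility there is no tangential surface term.

Both $\mathcal A(z_0)$ and $a\omega\delta_S$ lie in $Y$, so $f\in Y\cap E^0=Y_+$. Let $\tilde a\in H^2(B_1)$ be the harmonic extension of $a$. Then $a\omega\delta_S\equiv1_{B_1}\nabla\tilde a\in L$. We may therefore take $f_0=f+1_{B_1}\nabla\tilde a$.

These formulas show that $(f_0,h_1)\in Y_+\times\mathsf H^{5/2}$ is a locally Lipschitz function of the compatible data and of $\beta$.

**Proof of Theorem 2.** By Theorem 1, $z_*$ is itself a compatible datum. It satisfies $f_0(z_*)\equiv0$ and $\mathcal W(z_*)=0$. Replacing $f_0(z_0)$ by $f_0(z_0)-f_0(z_*)$, we obtain $\mathfrak e\le C'\eta$. Proposition 12 gives the unique global solution, and

$$
\sup_{t\ge0}\|z(t)\|_{X_0\times\mathsf H^{5/2}}\le C\|z\|_*\le C'\eta.
$$

This bounds (1.2).

Functions in $H^{3/4}(\mathbb R_+)$ tend to zero at infinity, so $z(t)\to0$ in $X\times\mathsf H^{5/2}$. Hence $c(t)\to c_*e_3$. Interpolating the low frequencies between $\dot H^{1/4}$ and $\dot H^{5/4}$ gives $\|\nabla(u(t)-U)\|_2\to0$. ∎

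**Proof of Theorem 3.** Take $\eta_1\le\delta/\varepsilon$. The pair $(f_0,h_1)$ vanishes when $z_0=0$ and $\beta=0$. By (5.1), $\|U\|_{X_0}\le C\varepsilon^{-1/4}|\beta|^{3/4}$. Hence

$$
\mathfrak e\le C\big(\|u_0\|_{\mathbb D}+|h_0|_{7/2}+|\beta|^{3/4}\big).
$$

Neither $C$ nor $\mathfrak e_0$ depends on $\beta$, so Proposition 12 applies when $\eta_1$ is small. Convergence follows as above. ∎

**Proof of Theorem 4.** For small $h$, the affine equation $\phi+\mathcal N_0(R_0\phi,h)=0$ is uniquely solvable, by (3.1) and Lemma 7. So (2.5) reduces to $\partial_th=\mathcal F(h)$. The map $\mathcal F$ is smooth from a neighbourhood of $0$ in $\mathsf H^{5/2}$ to $\mathsf H^{3/2}$, with $\mathcal F(0)=0$ and $D\mathcal F(0)=\mathsf A$.

Proposition 9 with $\varepsilon=0$ shows that $\tau-\mathsf A$ is invertible for $\operatorname{Re}\tau\ge0$, and

$$
|h|_{5/2}+|\tau||h|_{3/2}\le C|(\tau-\mathsf A)h|_{3/2}.
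$$

Both statements extend to $\operatorname{Re}\tau\ge-\gamma$, with a constant depending on $\gamma$. For large $|\tau|$ this follows from a Neumann series. For the remaining $\tau$ it follows from the Fredholm alternative and Proposition 8. Thus $\partial_t-\mathsf A$ is a causal isomorphism

$$
e^{-\gamma t}\big(H^{3/4}(\mathsf H^{5/2})\cap H^{7/4}(\mathsf H^{3/2})\big)\to e^{-\gamma t}H^{3/4}(\mathsf H^{3/2})
$$

on functions supported in $t\ge0$.

With the direction of gravity $e$ as a parameter, $\mathcal F(h;e)$ is rotation-equivariant and $\mathcal F(0;e)=0$. Differentiating along rotations gives $|\mathcal F(h_0)|_{5/2}\le C|h_0|_{7/2}$.

The Taylor remainder estimate in Lemma 11 holds with the weight $e^{\gamma t}$ placed on the difference. The existence and uniqueness arguments of Proposition 12 therefore apply, with the lift $h^\sharp=\theta\,(h_0+t\mathcal F(h_0))$. They give

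$$
\|e^{\gamma t}h\|_{H^{3/4}(\mathbb R_+;\mathsf H^{5/2})}\le C'|h_0|_{7/2}.
$$

Since $c$ is a smooth function of $h$ and equals $\bar ce_3$ at $h=0$, the theorem follows. ∎
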